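\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\oo}{\mathfrak o}
\newcommand{\m}{\mathfrak m}
\newcommand{\ves}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

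\begin{document}

\begin{center}{\large\bf Gelfand--Tsetlin Modules of Orthogonal Lie Algebras:\\[2mm] Difference Operator Realization, Freeness and Enumeration}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We identify the enveloping algebra of $\oo(n)$ with an algebra of invariant difference operators defined by conditions on zeros and residues. It follows that $U(\oo(n))$ is free over its Gelfand--Tsetlin subalgebra, that the orthogonal Gelfand--Tsetlin map is flat, and that every character of the subalgebra occurs in a finite, nonzero number of irreducible modules. We then determine the exact number of irreducible integral Gelfand--Tsetlin modules for every $n$ and every central character, regular or singular. It is the number of certain signed arc diagrams. The proof realizes the Grothendieck group by highest-weight modules of a quantum general linear algebra whose weights are twisted by signs.

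\medskip\noindent{\it Keywords}: orthogonal Lie algebra; Gelfand--Tsetlin module; difference operator; irreducible module; singular vectors.
\end{abstract}

\section{Introduction}

Gelfand and Tsetlin \cite{GT} used the chain $\oo(2)\subset\oo(3)\subset\cdots\subset\oo(n)$ to write down all finite-dimensional irreducible representations of $\oo(n)$. Zhou and Xu \cite{ZX} recently realized the irreducible modules of arbitrary highest weight by first-order differential operators, and recovered the branching rules from explicit singular vectors. Both families lie in a much larger class. Let $\Gamma$ be the commutative subalgebra of $U=U(\oo(n))$ generated by the centers of all $U(\oo(k))$, $2\le k\le n$. A {\it Gelfand--Tsetlin module} is a module on which $\Gamma$ acts locally finitely \cite{DFO}. Every highest-weight module is one for a suitable position of the chain. To know how far the Gelfand--Tsetlin method reaches, one must know which characters of $\Gamma$ occur in modules, and how many irreducible Gelfand--Tsetlin modules there are.

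For $\mathfrak{gl}(n)$ both questions have been answered. Ovsienko \cite{O} proved that the enveloping algebra is free over $\Gamma$. Each character occurs in finitely many irreducible modules (cf. \cite{FO}), and singular modules were constructed in \cite{FGR} and subsequent works. The irreducible modules were finally determined by means of Coulomb branches and Khovanov--Lauda--Rouquier algebras \cite{KTWWY,W2,SW}.

For $\oo(n)$, Mazorchuk \cite{Ma} and Disch \cite{Di} constructed generic modules, and Colarusso and Evens \cite{CE} proved that the classical Gelfand--Tsetlin map is surjective. To our knowledge, the freeness problem and the number of irreducible modules have remained open. The two series do behave differently: the Gelfand--Kirillov conjecture holds for $\mathfrak{gl}(n)$ and fails for $\oo(n)$ with $n\ge7$ \cite{P}. The difficulty for our problem is that the orthogonal Weyl groups exchange raising and lowering operators. The square roots in the Gelfand--Tsetlin formulas therefore cannot be removed symmetrically, as they are in type $A$.

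We now state our results. Let $n\ge3$, $\g=\oo(n)$, $m_k=\lfloor k/2\rfloor$ and $N=m_2+\cdots+m_{n-1}$. Take variables $x_{k,i}$ with $2\le k\le n$ and $1\le i\le m_k$, and call $k$ the {\it row} of $x_{k,i}$. The Weyl group $W_k$ of $\oo(k)$ acts on row $k$. Put $W=W_2\times\cdots\times W_n$ and $P=\C[x_{k,i}]$. The Harish-Chandra isomorphisms identify $\Gamma$ with $P^W$. A Gelfand--Tsetlin pattern $(\mu_{k,i})$ gives the point $x_{k,i}=\mu_{k,i}+k/2-i$.

\begin{theorem}\label{A}
(i) $U(\oo(n))$ is free as a left and as a right $\Gamma$-module.

(ii) $\C[\g]$ is free over $\gr\Gamma$. Thus the Gelfand--Tsetlin map $\g\to\operatorname{Spec}\gr\Gamma$ is flat, and all its fibers are complete intersections of dimension $N$.

(iii) Every character of $\Gamma$ occurs in at least one and at most $|W|$ irreducible Gelfand--Tsetlin modules, and it has finite multiplicity in each.
\end{theorem}

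Call a point $\chi$ {\it integral} if the numbers $\chi_{k,i}-k/2$ all lie in $\Z$ or all lie in $\frac12+\Z$. Call a Gelfand--Tsetlin module integral if its $\Gamma$-characters come from integral points. These are the lattices containing the finite-dimensional patterns, and on them the classical formulas are most singular. The top row $\lambda=(\lambda_1,\dots,\lambda_{m_n})$ of $\chi$ is the central character.

A {\it $\lambda$-diagram} consists of signs $c_1,\dots,c_n\in\{\pm1\}$ and a multiset of arcs $(i,j)$, $1\le i<j\le n$, some of them labeled, such that:
\begin{itemize}
\item[(a)] $c_1=1$, and $c_k=-c_{k-1}$ for all odd $k>1$, and also for $k=n$ if no entry of $\lambda$ is zero;
\item[(b)] for each $k=2,\dots,n$, exactly $m_k$ arcs satisfy $i<k\le j$;
\item[(c)] the labeled arcs are those with $j=n$, and their labels form the multiset $\{|\lambda_1|,\dots,|\lambda_{m_n}|\}$;
\item[(d)] $c_i\ne c_j$ for every arc $(i,j)$ that is unlabeled or has label $0$.
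\end{itemize}

\begin{theorem}\label{B}
Let $\lambda$ lie in $\Z^{m_n}$ or in $(\frac12+\Z)^{m_n}$. The number of irreducible integral Gelfand--Tsetlin $\oo(n)$-modules with central character $\lambda$ is equal to the number of $\lambda$-diagrams.
\end{theorem}

For regular $\lambda$ and $n=3,4,5,6$ these numbers are $3,\ 8,\ 35,\ 184$. The theorem is an equality of numbers. We do not single out a bijection, and we do not compute the characters of the individual modules. For nonintegral blocks we obtain an equivalence of categories (Theorem \ref{loc}), but no count.

Both theorems rest on a realization of $U$ as the algebra of {\it all} invariant difference operators with prescribed zeros and residues (Theorem \ref{real}). We keep track of the square roots by half-integral divisors. For the count we work with words. We show by induction that they span the Grothendieck group, and we find the relations between them as singular vectors of a quantum Verma module.

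Several ideas are borrowed. Residue conditions of this kind come from Ginzburg, Kapranov and Vasserot \cite{GKV}. The passage to a graded category of chambers follows Webster \cite{W2}, and the filtration in Lemma \ref{block} is modeled on \cite{W1}. Lemma \ref{rel}(i) is the categorical Serre relation of \cite{KL,R}. The operators (\ref{ek}) are a version of those of Enomoto and Kashiwara \cite{EK}; see also \cite{AP}. A relation between $\oo(n)$ and orthosymplectic quivers was predicted by Gaiotto and Witten \cite{GW}, and (\ref{Delta}) is their formula for the dimension of a monopole operator. Coulomb branches of this kind are defined in \cite{BDFRT}, but we do not use them.

In Section 2 we study algebras defined by zeros and residues. In Section 3 we realize $U$ and prove Theorem \ref{A}. In Section 4 we prove Theorem \ref{B} and give examples. The base field is $\C$, $q$ is an indeterminate, and $[2]=q+q^{-1}$.

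\section{Algebras Defined by Zeros and Residues}

Let $E$ be a Euclidean space, $P=\C[E]$ and $\F=\C(E)$. Let $G$ be a discrete group of isometries of $E$. Its reflecting hyperplanes are called {\it mirrors}; the mirror $H$ has equation $\alpha_H$ and reflection $s_H$. Fix a $G$-stable locally finite set of hyperplanes, different from the mirrors, and call them {\it walls}. A {\it chamber} is a component of the complement of the walls. A point is {\it generic} if it lies on no wall and no mirror.

For points $\eta,\eta'$ off the walls, let $D(\eta,\eta')$ be the divisor equal to one half of the sum of the walls separating them. Fix a base point $o$ off the walls.

\begin{definition}
A {\it datum} is a $G$-graded ring $\cS=\bigoplus_g\F u_g$, with $u_g$ invertible and $u_gp=g(p)u_g$ for $p\in\F$, together with the following.

(D1) A map $\Div$ from nonzero homogeneous elements to divisors with coefficients in $\frac12\Z$. It is the usual divisor on $\F^\times$. For $u\in\F^\times u_g$, the divisor $\Div u-D(o,go)$ is integral and $\Div(uu')=\Div u+g\Div u'$.

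(D2) For each mirror $H$, an element $\theta_H\in\F^\times u_{s_H}$ such that $\theta_H^2\equiv1$ at $H$, and such that $u\theta_Hu^{-1}\equiv\theta_{gH}$ at $gH$ whenever $u\in\F^\times u_g$ and $\Div u$ is supported on walls. Here $\equiv$ at $H$ means that the ratio is a function regular along $H$ and equal to $1$ on $H$.
\end{definition}

By (D1) there is an element $r(\eta',g,\eta)\in\F^\times u_g$, unique up to a constant, with
\begin{equation}\label{r}
\Div r(\eta',g,\eta)=D(\eta',g\eta)+D(o,\eta')-gD(o,\eta).
\end{equation}
Comparing divisors gives, up to a constant,
\begin{equation}\label{prod}
r(\eta'',h,\eta')\,r(\eta',g,\eta)=\Big(\prod\xi\Big)r(\eta'',hg,\eta),
\end{equation}
where $\xi$ runs over the equations of the walls separating $h\eta'$ from both $\eta''$ and $hg\eta$.

Let $\Hom(\eta,\eta')$ be the set of finite sums $a=\sum_gp_g\,r(\eta',g,\eta)$ such that the $p_g\in\F$ have no poles except along mirrors, and
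\begin{equation}\label{res}
a\in\cS_H+\alpha_H^{-1}(1-\theta_H)\cS_H\qquad\text{for every mirror }H.
\end{equation}
Here $\cS_H$ is the ring of sums whose coefficients are regular along $H$; it does not depend on $\eta,\eta'$. Condition (\ref{res}) is unchanged if $\theta_H$ is replaced by a congruent element. It implies that the poles are simple, and that $p_{s_Hg}\ne0$ if $p_g$ has a pole along $H$. The {\it degree} of the term $p\,r(\eta',g,\eta)$ is $\deg p+\deg D(\eta',g\eta)$. It is additive by (\ref{prod}).

\begin{lemma}\label{cat}
(i) If the chamber of $\eta$ is $s_H$-stable, exactly one constant multiple $\theta_{H,\eta}$ of $r(\eta,s_H,\eta)$ is congruent to $\theta_H$. It is an involution.

(ii) The spaces $\Hom(\eta,\eta')$ form a category under the multiplication of $\cS$.
\end{lemma}
\begin{proof}
(i) By (\ref{prod}) we can scale $r=r(\eta,s_H,\eta)$ so that $r^2=1$. If $\theta_H=pr$, then $p^2=1$ on $H$. Thus $\theta_H\equiv\pm r$.

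(ii) By (\ref{prod}), only (\ref{res}) has to be checked. By (i) we may assume that $\theta=\theta_H$ is an involution. Let $\mathcal O$ be the local ring of $H$. For $p,b,b'\in\F$ we have
$$(1-\theta)p(b+\theta b')=(1-\theta)\big(pb-s_H(p)b'\big).$$
The last factor lies in $\mathcal O$ for all $p\in\mathcal O$ if and only if $b-b'$ and $\alpha_H(b+b')$ do. Hence (\ref{res}) at $H$ is equivalent to $(1-\theta)\mathcal Oa\subset(1-\theta)\cS_H$. By (D2), the conditions for all mirrors together are equivalent to $(1-\theta_H)\cS_Ha\subset(1-\theta_H)\cS_H$ for all $H$. This property is preserved by products.
\end{proof}

The base point is immaterial. To replace $o$ by $o'$, add $gD(o,o')-D(o,o')$ to $\Div$ on $\F u_g$. This changes the category only by rescaling each object by a rational function.

For generic $\eta,\eta'$, let $\ell(\eta,\eta')$ be the number of mirrors separating them, and put
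$$d(\eta,\eta')=\deg D(\eta,\eta')-\ell(\eta,\eta').$$

\begin{lemma}\label{basis}
For generic $\eta,\eta'$, the left $P$-module $\Hom(\eta,\eta')$ has a basis $\{b_g\mid g\in G\}$ with
\begin{equation}\label{bg}
b_g=\Big(\prod_H\alpha_H\Big)^{-1}r(\eta',g,\eta)+\sum_{\ell(\eta',h\eta)<\ell(\eta',g\eta)}p_h\,r(\eta',h,\eta),
\end{equation}
where $H$ runs over the mirrors separating $\eta'$ from $g\eta$. All terms of $b_g$ have degree at most $d(\eta',g\eta)$. One can choose $b_g$ to factor through any given generic point of the segment $[g\eta,\eta']$.
\end{lemma}
\begin{proof}
Join $g\eta$ to $\eta'$ by a path through the given point that crosses the separating hyperplanes once each, one at a time, and crosses no others. Start with $r(g\eta,g,\eta)$. Multiply by $r(\zeta',1,\zeta)$ for a step $\zeta\to\zeta'$ across a wall, and by $\alpha_H^{-1}(1-\theta_{H,\zeta})$ for a step across a mirror $H$. In the latter case $\ell(\zeta',s_H\zeta)=0$. By the triangle inequality for $\ell$, the product has the form (\ref{bg}). The assertion on degrees follows from additivity.

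The $b_g$ are independent by triangularity. Let $a=\sum p_g\,r(\eta',g,\eta)$ be a morphism, and choose $g$ in its support with $\ell(\eta',g\eta)$ maximal. Reflecting $g\eta$ in a mirror that does not separate it from $\eta'$ strictly increases $\ell$. Hence $p_g$ has only simple poles, all along separating mirrors. We can remove this term by subtracting a polynomial multiple of $b_g$, and continue by induction.
\end{proof}

In the rest of this section, $G$ is finite and linear, and all walls pass through $0$. The category is then graded, and $b_g$ is homogeneous. Counting a vector of degree $j$ by $q^{2j}$, we get
\begin{equation}\label{dimq}
\dim_q\Hom(\eta,\eta')=(1-q^2)^{-\dim E}\sum_{g\in G}q^{2d(\eta',g\eta)}.
\end{equation}
The isomorphism class of an object depends only on the $G$-orbit of its chamber. So a full subcategory may be regarded as a graded algebra, finite over its central subalgebra $P^G$. It has finitely many irreducible graded modules up to shift, and they are finite-dimensional. Their number is the dimension of $\cK$, the Grothendieck group of finitely generated graded projective modules with scalars extended to $\C(q)$.

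An object $\eta$ has a class $[\eta]\in\cK$. These classes span $\cK$ if and only if the {\it characters} $\eta\mapsto\dim_qL(\eta)$ of the irreducible modules $L$ are linearly independent. The space $\cK$ of a full subcategory embeds in that of the whole category.

\begin{lemma}\label{split}
Suppose that $G=G_1\times G_2$ acts factorwise on $E=E_1\oplus E_2$, and that $G_2$ is a reflection group. Let $A$ be the algebra of a finite set of objects with $G_2$-stable chambers. Let $A_1\subset A$ be the algebra of the same objects for the datum restricted to $G_1$.

Then the irreducible modules of $A$ and of $A_1$ are in bijection, and corresponding characters differ by a fixed nonzero factor. For each indecomposable projective $A$-module, some nonzero sum of its shifts is induced from a projective $A_1$-module.
\end{lemma}
\begin{proof}
Fix an object $\eta$. By (D2) and the uniqueness in Lemma \ref{cat}(i), the involutions $\theta_{H,\eta}$ with $s_H\in G_2$ are permuted by mutual conjugation exactly as the reflections $s_H$ are. So they satisfy the Coxeter relations of $G_2$.

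Put $P_2=\C[E_2]$ and $Z=P_2^{G_2}$. Together with $P_2$, the elements $\sum_\eta\alpha_H^{-1}(1-\theta_{H,\eta})$ generate the nil-Hecke algebra $\End_Z(P_2)$. This is a matrix algebra over $Z$, and $Z$ is central in $A$. Hence $A=\End_Z(P_2)\otimes_ZA_0$, where $A_0$ is its centralizer. The centralizer of $P_2$ in $A$ is $P_2\otimes_ZA_0$. It also consists of the sums supported on $G_1$, so it is $A_1$. All assertions follow from these two decompositions.
\end{proof}

A {\it triple} consists of a mirror $H$ and two distinct walls $\xi=0$ and $\xi'=0$ with $\xi'=s_H\xi$. We say that a chamber is in position $+$, $0$ or $-$ if $(\xi,\xi')$ has signs $(+,+)$, $(+,-)$ or $(-,-)$ on it, respectively.

\begin{lemma}\label{rel}
(i) Suppose that the walls and mirrors through a point form one triple. Then the chambers $C_+,C_0,C_-$ at that point satisfy $[2][C_0]=[C_+]+[C_-]$.

(ii) Suppose that they form two triples, that each reflection fixes the forms of the other triple, and that the chambers $C_{00}$, $C_{\pm0}$, $C_{0\pm}$, $C_{++}$, $C_{--}$ at that point exist. Then
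$$[2]\big([C_{+0}]+[C_{0+}]-[C_{-0}]-[C_{0-}]\big)=2\big([C_{++}]-[C_{--}]\big).$$
\end{lemma}
\begin{proof}
(i) Take $o\in C_+$. The morphisms $r(\cdot,1,\cdot)$ along $C_+\to C_0\to C_-$ are $\xi'$ and $\xi$, and those in the opposite direction are $1$. The operator $\partial=(\xi-\xi')^{-1}(1-\theta_{H,o})$ is an endomorphism of both $C_+$ and $C_-$. It satisfies $\partial^2=0$ and $\partial\xi-\xi'\partial=1$.

Thus $\iota^+=-\xi'\partial$ and $\iota^-=\partial\xi$ are complementary idempotents of $C_0$, factoring through $C_+$ and $C_-$ respectively. They are equivalent to primitive idempotents of the rank-one nil-Hecke algebras acting on $C_+$ and $C_-$. These are $2\times2$ matrix algebras, and comparison of degrees gives $[C_\pm]=[2][\iota^\pm]$.

(ii) Take $o\in C_{++}$. The two nil-Hecke algebras commute, and so do the two pairs of idempotents of $C_{00}$. Let $Y_{\pm\pm}$ be the classes of their four products. As in (i),
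$$[C_{\pm0}]=[2](Y_{\pm+}+Y_{\pm-}),\qquad[C_{0\pm}]=[2](Y_{+\pm}+Y_{-\pm}),$$
while $[C_{++}]=[2]^2Y_{++}$ and $[C_{--}]=[2]^2Y_{--}$. The identity follows.
\end{proof}

\section{Realization of Orthogonal Lie Algebras}

Now let $E$ be the real space with coordinates $x_{k,i}$. We use signed indices $a=\pm(k,i)$, with $x_{-a}=-x_a$ and dual vectors $\ves_{-a}=-\ves_a$. Two indices are {\it adjacent} if their rows differ by one. Products over indices are taken over positive indices.

Let $\Lambda$ be the lattice spanned by the $\ves_a$ in rows $2,\dots,n-1$. Let $\cD=\bigoplus_{\nu\in\Lambda}\F t_\nu$ be the ring of difference operators, where $t_\nu p(x)=p(x-\nu)t_\nu$.

For adjacent $a,b$, the interlacing conditions show that exactly one of the forms $\pm(x_a+x_b)$ is positive on all Gelfand--Tsetlin patterns, and its values there lie in $\frac12+\Z$. Let $\Xi$ be the set of these positive forms. For $a$ in a row $k<n$, put
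$$T_a=\kappa_a\prod_{\xi\in\Xi,\ \xi(\ves_a)=1}(\xi-\tfrac12)\cdot t_{\ves_a}.$$
We choose the signs $\kappa_a$ so that
\begin{equation}\label{T1}
T_{-a}T_a=N_a:=\prod_{b\text{ adjacent to }a}\big(x_b^2-(x_a+\tfrac12)^2\big).
\end{equation}
A direct calculation gives
\begin{equation}\label{T2}
(x_a-x_b+\tfrac12)T_aT_b=(x_a-x_b-\tfrac12)T_bT_a\qquad\text{for adjacent }a,b,
\end{equation}
and $T_aT_b=T_bT_a$ for the other $b\ne-a$. With $T_ap(x)=p(x-\ves_a)T_a$, these relations reduce every product to an ordered monomial, so they present $\cD$. They are $W$-stable. Hence $W$ acts on $\cD$ by its usual action on $\F$ and $w(T_a)=T_{wa}$. This action does not in general permute the $t_\nu$.

For $a$ in row $k$, let $b$ run over the other indices of that row, and put
$$d_a=2\prod_b(x_a^2-x_b^2)\quad(k\text{ even}),\qquad d_a=2x_a(x_a-\tfrac12)\prod_b(x_a^2-x_b^2)\quad(k\text{ odd}).$$
For odd $k$, let $\Pi_k$ be the product of all variables in rows $k-1$ and $k+1$, and put $C_k=\Pi_k/\prod_i(x_{k,i}^2-\frac14)$. For even $k$ put $C_k=0$. Let $X_k\in\g$ be the Hermitian generator of rotations in the coordinate plane $(k,k+1)$.

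\begin{lemma}\label{hom}
There is a homomorphism $U\to\cD^W$ with
\begin{equation}\label{X}
X_k\longmapsto C_k+\sum_{a=\pm(k,i)}d_a^{-1}T_a\qquad(1\le k<n).
\end{equation}
Its restriction to $\Gamma$ is the identification with $P^W$.
\end{lemma}
\begin{proof}
In our coordinates the Gelfand--Tsetlin formulas (\cite{GT}; \cite[Chapter 10]{BR}) read as follows. In the orthonormal basis, $X_k$ has diagonal entry $C_k(x)$. Its other nonzero entries connect $x$ and $x+\ves_a$ for $a=(k,i)$. In the two directions they are $\pm\sqrt{-1}$ times the positive square root of
$$\frac{N_a(x)}{d_a(x+\ves_a)\,d_{-a}(x)}.$$

Consider patterns with positive entries, far from the boundary of the interlacing cone. Rescale their basis vectors by the square root of $\prod_\alpha|\alpha(x)|/\prod_{\xi\in\Xi}(\xi(x)-\frac12)!$, where $\alpha$ runs over the positive roots of all rows, and by a suitable character of $\Lambda$. The formulas become (\ref{X}).

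Every relation of $U$ holds on patterns sufficiently far from the boundary, and these are Zariski dense. So it holds in $\cD$. The same argument gives the assertion on $\Gamma$. Invariance is clear from (\ref{X}).
\end{proof}

Let $G=\Lambda\rtimes W$ and $\cS=\cD\rtimes W$. Take as walls the hyperplanes $\xi=j$ with $\xi\in\Xi$ and $j\in\frac12+\Z$, and take $o=0$. Define
$$\Div t_\nu=\frac12\sum_{\xi\in\Xi}\Big(\sum_{\xi(\nu)<j<0}\{\xi=j\}-\sum_{0<j<\xi(\nu)}\{\xi=j\}\Big),\qquad\Div w=0\quad(w\in W).$$
The first formula is a cocycle on $\Lambda$, and it gives $\Div T_a=D(0,\ves_a)$. So $\Div$ is $W$-equivariant on $\cD$, and (D1) holds.

Each mirror is $G$-conjugate to a mirror of $W$, or to $H_a=\{x_a=\frac12\}$ with $a$ in an odd row $k<n$. Let $s_a\in W$ be the sign change of $x_a$. Put
\begin{equation}\label{theta}
\theta_H=s_H\ \text{ for a mirror $H$ of $W$},\qquad\theta_{H_a}=(-1)^{m_k}\Pi_k^{-1}T_as_a.
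\end{equation}
Let $\be=|W|^{-1}\sum_{w\in W}w$.

\begin{lemma}\label{datum}
Formula (\ref{theta}) extends by conjugation to a datum. The algebra $\cF=\Hom(0,0)$ of this datum contains $X_k\be$ for all $k$.
\end{lemma}
\begin{proof}
By (\ref{T1}), $\theta_{H_a}^2=\Pi_k^{-2}N_{-a}\equiv1$ at $H_a$. For (D2) it remains to show that the stabilizer of each listed mirror preserves the congruence class of its $\theta$. Functions that are units along the mirror do so, and so do the stabilizing elements of $W$.

For a mirror $H$ of $W$, the lattice $\Lambda\cap H$ is generated by vectors $\ves_c$ fixed by $s_H$ and vectors $\ves_a+\ves_b$ with $s_Ha=b\ne-a$. The corresponding elements $T_c$ and $T_aT_b$ commute with $s_H$.

For $H_a$, the only remaining generators that need checking are the $T_b$ with $b$ adjacent to $a$. By (\ref{T2}), conjugation by $T_b$ multiplies $T_a$ by a function equal to $(x_b-1)/x_b$ on $H_a$. It multiplies $\Pi_k^{-1}$ by $x_b/(x_b-1)$. This proves (D2).

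The coefficients in (\ref{X}) have simple poles, all along mirrors of $W$ or along the $H_a$. For a mirror $H$ of $W$, invariance gives $X_k\be=\frac12\alpha_H^{-1}(1-s_H)\alpha_HX_k\be$, which is (\ref{res}). At $H_a$, the polar part of $X_k\be$ is a unit times
$$(x_a-\tfrac12)^{-1}\big(\Pi_k+(-1)^{m_k-1}T_a\big)\be=\Pi_k\,(x_a-\tfrac12)^{-1}(1-\theta_{H_a})\be.$$
So (\ref{res}) holds there too.
\end{proof}

Define
\begin{equation}
\cA=\{X\in\cD^W\mid X\be\in\cF\}\cong\be\cF\be.
\end{equation}
Then $U$ maps to $\cA$. Filter $\cD$ and $\cF$ by the largest degree of a term; the degree of a homogeneous element $u$ is $\deg\Div u$. The ring $\gr\cD$ is a commutative domain with a Poisson bracket. For $a$ in row $k$ we have $\deg T_a=m_{k-1}+m_{k+1}=\deg d_a+1$, and $\deg C_k\le1$. Hence $\g$ maps into $\cA_{\le1}$.

\begin{lemma}\label{free}
Each $\cA_{\le j}$ is finite-dimensional, and $\gr\cA$ is free over $P^W$.
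\end{lemma}
\begin{proof}
Apply Lemma \ref{basis} with $\eta=\eta'$ generic and close to $0$. By triangularity, the symbols of the $b_g$ form a $P$-basis of $\gr\cF$.

Let $g\in G$ have translation part $\nu$. Since $|y+z|+|y-z|=2\max(|y|,|z|)$, the degree of $b_g$ differs by a bounded amount from
\begin{equation}\label{Delta}
\Delta(\nu)=\sum_{\{a,b\}\text{ adjacent}}\max(|\nu_a|,|\nu_b|)-2\sum_{\{a,b\}\text{ in one row}}\max(|\nu_a|,|\nu_b|)-2\sum_{a\text{ in an odd row}}|\nu_a|,
\end{equation}
where all indices are positive. Let $h_k(\tau)$ be the number of indices in row $k$ with $|\nu_a|>\tau$, so that $h_1=h_n=0$. The number $m_{k-1}+m_{k+1}-2m_k$ is $-1$ for even $k$ and $1$ for odd $k$. Counting the pairs with maximum greater than $\tau$, we find that the terms linear in $h_k$ cancel:
$$\Delta(\nu)=\int_0^\infty\Big(\sum_kh_k^2-\sum_kh_kh_{k+1}\Big)d\tau\ \ge\ \max_a|\nu_a|.$$
Thus each $\cF_{\le j}$ is finite-dimensional. Finally, $\gr\cA=\be(\gr\cF)\be$ is a graded direct summand of a free $P^W$-module with degrees bounded below. So it is free.
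\end{proof}

\begin{theorem}\label{real}
The map (\ref{X}) is an isomorphism of filtered algebras $U(\oo(n))\cong\cA$.
\end{theorem}
\begin{proof}
The kernel of the Poisson homomorphism $\C[\g]=\gr U\to\gr\cA$ is an ideal stable under the adjoint group. It contains no nonzero invariant. Since generic adjoint orbits are closed, it is zero. We may therefore regard $U$ as a subalgebra of $\cA$ with the induced filtration.

The left $\F$-space $\F U\subset\cD$ is stable under right multiplication by $\Gamma$. The homomorphisms $\Gamma\to\F$, $\gamma\mapsto\gamma(x-\nu)$, are distinct for distinct $\nu$. So $\F U$ is spanned by some of the $t_\nu$. In particular it is stable under right multiplication by $\F$, and hence is a ring. It contains all $T_a$, so $\F U=\cD$. Averaging over $W$ shows that every $X\in\cA$ satisfies $\gamma X\in U$ for some nonzero $\gamma\in\Gamma$.

By Lemma \ref{free}, the left ideal $\{u\in U\mid u\cA_{\le j}\subset U\}$ is therefore nonzero. It is two-sided because $[\g,\cA_{\le j}]\subset\cA_{\le j}$. A nonzero two-sided ideal of $U$ contains a nonzero central element \cite[4.2.2]{D}. Taking symbols, we see that each homogeneous element of $\gr\cA$ is multiplied into $\C[\g]$ by a nonzero homogeneous invariant. It remains to prove that, for an irreducible homogeneous invariant $z$, the ideal
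$$I=\C[\g]\cap z\gr\cA$$
is equal to $z\C[\g]$.

The ideal $I$ is Poisson, so its zero set $Y$ is a union of adjoint orbits. By Lemma \ref{free}, $I\cap P^W=zP^W$. Hence $Y$ maps dominantly onto the hypersurface $z=0$ in $\operatorname{Spec}P^W$. Consider a general point of the hypersurface $z=0$ in the adjoint quotient of $\g$. The part of $Y$ over it maps dominantly onto the $N$-dimensional space of invariants of the rows $k<n$.

By Kostant \cite{K1}, a fiber of the adjoint quotient consists of finitely many orbits, one of which is dense and has dimension $2N$. An orbit of smaller dimension cannot carry $N$ independent Poisson commuting functions. So $Y$ contains the whole fiber. The element $z$ is irreducible in $\C[\g]$, because the factors of an invariant are invariant. Thus $Y$ is the whole hypersurface $z=0$, and $I=z\C[\g]$. Hence $\gr\cA=\C[\g]$ and $\cA=U$.
\end{proof}

Parts (i) and (ii) of Theorem \ref{A} follow from Lemma \ref{free} and Theorem \ref{real}. For right freeness, apply the principal antiautomorphism of $U$, which preserves $\Gamma$.

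We turn to modules. For a complex point $\chi$, let $\widehat P_\chi$ be the completion of $P$ at $\chi$, with maximal ideal $\m_\chi$. Let $\widehat\cF(\chi,\chi')$ be the set of sums $\sum_{g\chi=\chi'}p_g\,r(0,g,0)$, with coefficients in the fraction field of $\widehat P_{\chi'}$, that satisfy the conditions of Section 2 along the prime divisors of $\widehat P_{\chi'}$. These spaces form a category $\widehat\cF$. A module over it is {\it discrete} if every vector at $\chi$ is killed by a power of $\m_\chi$.

\begin{theorem}\label{loc}
(i) The category of Gelfand--Tsetlin $\oo(n)$-modules is equivalent to the category of discrete $\widehat\cF$-modules. The $\widehat P_\chi$-module $\widehat\cF(\chi,\chi)$ is free, of rank equal to the order of the stabilizer $G_\chi$.

(ii) Let $\chi_0$ be real. There is a datum for the finite group $G_{\chi_0}$ and the walls through $\chi_0$ with the following property. The restriction of $\widehat\cF$ to the orbit $G\chi_0$ is equivalent to the completion of the graded category of this datum on the set of objects $\Lambda$.
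\end{theorem}
\begin{proof}
(i) The algebra $\cF$ contains the matrix algebra $\End_{P^W}(P)$, in which $\be$ has rank one. So $M\mapsto\be M$ is an equivalence from $\cF$-modules to $U$-modules, and $M\cong P\otimes_{P^W}\be M$. Gelfand--Tsetlin modules correspond to $P$-locally finite modules.

For $a\in\cF$, the bimodule $PaP$ is finitely generated on each side. By \cite[Theorem 17]{DFO}, the $P$-locally finite modules are the discrete modules over the category with morphism spaces $\varprojlim_j\cF/(\m_{\chi'}^j\cF+\cF\m_\chi^j)$, where the maximal ideals are taken in $P$.

The proof of Lemma \ref{basis} works over $\widehat P_{\chi'}$. It shows that $\widehat P_{\chi'}\otimes_P\cF$ consists of all finite sums that satisfy the conditions at $\chi'$. Those conditions link $g$ only with elements $s_Hg$ for $H\ni\chi'$. Therefore
$$\widehat P_{\chi'}\otimes_P\cF=\bigoplus_\chi\widehat\cF(\chi,\chi').$$
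Each summand is projective, hence free, and its rank is the number of $g$ with $g\chi=\chi'$. Modulo $\m_{\chi'}^j$, the right action of $P$ on this summand is supported at $\chi$. So the limit above is $\widehat\cF(\chi,\chi')$.

(ii) For $\chi\in G\chi_0$, choose $g$ with $g\chi=\chi_0$ and put $\eta=g(0)\in\Lambda$. Conjugation by the isomorphisms $r(\eta,g,0)$ identifies $\widehat\cF(\chi,\chi')$ with the sums supported on $G_{\chi_0}$ that satisfy the conditions for $\Hom(\eta,\eta')$ at $\chi_0$.

For $g\in G_{\chi_0}$ put $u_g=r(0,g,0)$. By (\ref{prod}), $u_gu_h=p_{g,h}\,\omega_{g,h}\,u_{gh}$. Here $p_{g,h}$ is a constant times a product of equations of walls through $\chi_0$, and $\omega_{g,h}\in1+\m_{\chi_0}$. Then $\omega$ is a $2$-cocycle of a finite group with values in a uniquely divisible group. After rescaling the $u_g$ by elements of $1+\m_{\chi_0}$, we may assume $\omega=1$.

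The $\F$-span of the new $u_g$ is a ring satisfying (D1), with the divisors of the $u_g$ restricted to the walls through $\chi_0$. By the argument of Lemma \ref{cat}(i), each $\theta_H$ with $H\ni\chi_0$ is congruent to an element of this ring. So it is a datum. Lemma \ref{basis}, over $\widehat P_{\chi_0}$, identifies the completions of its morphism spaces with the spaces above.
\end{proof}

The irreducible modules in which $\chi$ occurs correspond to the irreducible modules of $\widehat\cF(\chi,\chi)$. This nonzero algebra is finite over a complete local central subring. So it has irreducible modules, they are finite-dimensional, and the left and right ones are equal in number. Each right one is a quotient of $\widehat\cF(\chi,\chi)/\m_\chi\widehat\cF(\chi,\chi)$, which has dimension $|G_\chi|\le|W|$. This proves Theorem \ref{A}(iii).

\section{Singular Vectors and the Number of Irreducible Modules}

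\subsection{Words and Singular Vectors}

For the induction we need rows of arbitrary size. Fix $n\ge1$, a vector $\nu=(\nu_2,\dots,\nu_n)$ of nonnegative integers, and positive integers $\ba=(a_1,\dots,a_t)$ with $t\ge0$. Let $E$ have $\nu_k$ {\it moving} coordinates of color $k$. In addition, let it have $t$ blocks of {\it frozen} coordinates of color $n$, of sizes $a_1,\dots,a_t$.

The group $G$ acts on the moving coordinates. It is the product of the Weyl groups of type $B_{\nu_k}$ for odd $k$ and $D_{\nu_k}$ for even $k$. The walls are $x=\pm y$, where the colors of $x$ and $y$ differ by one. Fix any datum.

Let $\cC(\nu;\ba)$ be the full subcategory on the following generic points. The coordinates of the $j$th block are equal to $2j$. If $t>0$, the moving coordinates of color $n$ have absolute value less than $2$. Write $\cK(\nu;\ba)$ for its space $\cK$.

The {\it word} of an object lists its coordinates by decreasing absolute value. We write $f_k$ for a moving coordinate of color $k$ and $\rho_j$ for the $j$th block. Up to isomorphism, an object is determined by its word together with the product of the signs of the moving coordinates of each even color.

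A {\it sign sequence} is $c\in\{\pm1\}^n$ with $c_1=1$ such that $\sigma_k:=-c_{k-1}c_k$ equals $1$ for all odd $k>1$. It is {\it $\nu$-admissible} if moreover $\sigma_k=1$ whenever $\nu_k=0$. For a word $u$, put
$$[u]_c=\sum_\eta\ \prod_k\sigma_k^{n_k(\eta)}\,[\eta].$$
Here $\eta$ runs over all choices of signs of the moving coordinates in one object with word $u$, and $n_k(\eta)$ is the number of negative coordinates of color $k$. The classes $[u]_c$ with $c$ admissible have the same span as the classes of objects.

Consider the following combinations of words, where $k$ is even and all indices lie in $[2,n]$:
\begin{equation}\label{sing}
\begin{array}{ll}
f_k&(\sigma_k=-1),\\[1mm]
{}[2]f_lf_k-2f_kf_l&(\sigma_k=1,\ l=k\pm1),\\[1mm]
2[2](f_{k+1}f_kf_{k-1}+f_{k-1}f_kf_{k+1})-4f_kf_{k-1}f_{k+1}-[2]^2f_{k-1}f_{k+1}f_k&(\sigma_k=-1).
\end{array}
\end{equation}

\begin{lemma}\label{words}
The map $u\mapsto[u]_c$ has the following properties.

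(i) It respects the quantum Serre relations among $f_2,\dots,f_n$.

(ii) It respects $f_k\rho_j=\rho_jf_k$ for $k<n-1$. Moreover, $f_{n-1}^{a_j+1}\rho_j$ can be replaced by a combination of the $f_{n-1}^{a_j+1-i}\rho_jf_{n-1}^i$ with $i>0$.

(iii) It vanishes on $uz$ for each element $z$ of (\ref{sing}) and each word $u$.
\end{lemma}
\begin{proof}
Exchanging neighboring letters of nonadjacent colors does not change the chamber. Let $x,x'$ be moving coordinates of color $k$, and let $y$ have an adjacent color $l$. Apply Lemma \ref{rel}(i) at a point where $|x|=|y|=|x'|>0$. This gives $[2]f_kf_lf_k=f_k^2f_l+f_lf_k^2$, and proves (i).

The last relation also holds when $y$ is a single frozen coordinate. It then says that the square of the $q$-commutator with $f_{n-1}$ kills that letter. By the $q$-Leibniz rule, its $(a_j+1)$st power kills a product of $a_j$ such letters. This is (ii).

For (iii), let $y$ have even color $k$. If $|y|$ is the smallest absolute value, changing the sign of $y$ does not change the chamber. This gives the first line of (\ref{sing}).

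If $x$ has color $k\pm1$, then the mirror $x=0$ and the walls $y\pm x=0$ form a triple. Note that $y=0$ is not a mirror. In position $0$ the word ends in $f_lf_k$. In positions $\pm$ it ends in $f_kf_l$, and $\pm y>0$. So Lemma \ref{rel}(i), at a point with $x=y=0$, gives the second line.

Finally, apply Lemma \ref{rel}(ii) at a point where three coordinates of colors $k-1,k,k+1$ vanish. This kills the first three words of the third line taken together. The last word vanishes by the first line.
\end{proof}

Let $U_q$ be the quantum algebra of $\mathfrak{gl}(n)$ over $\C(q)$. We attach its generators $E_k,f_k,K_k$ $(2\le k\le n)$ to the root $\epsilon_{k-1}-\epsilon_k$. We describe a highest weight by $(u_1,\dots,u_n)$, where $q^{2j}u_j$ is the square of the eigenvalue of the $j$th diagonal generator. Thus $K_k^2=q^{-2}u_{k-1}/u_k$ on the highest-weight vector.

We use two standard facts (cf. \cite{J}). The center distinguishes different multisets $\{u_j\}$. The tensor product of a Verma module with the vector representation has a filtration by the $n$ Verma modules obtained by multiplying one $u_j$ by $q^2$.

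For a sign sequence $c$, let $M_c$ be a Verma module with
$$u_j=c_jq^{-2\lfloor j/2\rfloor}.$$
Let $v$ be its highest-weight vector and $L_c$ its irreducible quotient. Then $K_k^2v=-\tau_kv$, where $\tau_k=q^{-2}$ for odd $k$ and $\tau_k=\sigma_k$ for even $k$.

Put $e_k=(q^{-1}-q)K_kE_k$. If $(A_{kl})$ is the Cartan matrix, then $e_kf_l=q^{-A_{kl}}f_le_k+\delta_{kl}(1-K_k^2)$. For a word $u$, let $B_k(u)$ be the sum of $-A_{kl}$ over its letters $f_l$. Then $e_k$ acts on words, applied to $v$, by
\begin{equation}\label{ek}
e_k(u)=\sum_{u=u'f_ku''}q^{B_k(u')}\big(1+\tau_kq^{2B_k(u'')}\big)\,u'u''.
\end{equation}
We grade modules by the content $\nu$ of words, and write characters as series in $y_2,\dots,y_n$.

\begin{lemma}\label{char}
The maximal submodule of $M_c$ is spanned by the vectors $uzv$, with $u$ a word and $z$ in (\ref{sing}). Moreover,
\begin{equation}\label{ch}
\ch L_c=\prod_{i<j,\ c_i\ne c_j}(1-y_{i+1}y_{i+2}\cdots y_j)^{-1}.
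\end{equation}
\end{lemma}
\begin{proof}
Formula (\ref{ek}) shows that each $zv$ is singular. We check the third line of (\ref{sing}); the others are shorter. The operator $e_k$ sends its four words to $f_{k-1}f_{k+1}$ times
$$q(1-q^2),\qquad q(1-q^2),\qquad1-q^4,\qquad0.$$
The operator $e_{k+1}$ sends them to
$$2f_kf_{k-1},\qquad[2]f_{k-1}f_k,\qquad[2]f_kf_{k-1},\qquad2f_{k-1}f_k.$$
In both cases the combination vanishes, and $e_{k-1}$ is symmetric to $e_{k+1}$.

Call $i<j$ {\it consecutive} if $c_i=c_j$ and no index between them has this sign. Each pair $\{2r,2r+1\}$ carries both signs. Hence consecutive indices satisfy $j-i\le3$ and $u_i=q^2u_j$. They correspond exactly to the elements $z$ of (\ref{sing}), and the weight of $zv$ is obtained by exchanging $u_i$ and $u_j$. Let $Q$ be the quotient of $M_c$ by the Verma submodules generated by these vectors.

Let $Q'$ be $Q$ or $L_c$. Its character is a combination $\sum_wn_w\ch M(w)$ of Verma characters with $n_1=1$. Here $w$ runs over the rearrangements of $(u_1,\dots,u_n)$ that preserve the sign in each position.

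Fix consecutive $i<j$. Tensor with the vector representation, and project to the central character in which $u_j$ is replaced by $u_i$. This exact functor sends each $M(w)$ to one Verma module. Two of the images coincide exactly when the rearrangements differ by exchanging the values $u_i$ and $u_j$. In particular, $M_c$ and the submodule generated by the corresponding $zv$ have the same image. So the functor kills $Q'$, and $n_w$ changes sign under this exchange.

These exchanges generate all the rearrangements, so $n_w=\operatorname{sgn}w$. The Vandermonde identity for each of the two signs now shows that $\ch Q'$ is (\ref{ch}). In particular $Q=L_c$.
\end{proof}

Let $U_q'\subset U_q$ be the quantum algebra of $\mathfrak{gl}(n-1)$, with indices $k<n$. Let $S_a$ be its irreducible module whose highest-weight vector $s$ satisfies $K_{n-1}s=q^as$ and $K_ks=s$ for $k<n-1$. This is a symmetric power of the dual vector representation. It has the basis
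\begin{equation}\label{std}
f_2^{\beta_2}f_3^{\beta_3}\cdots f_{n-1}^{\beta_{n-1}}s,\qquad0\le\beta_2\le\beta_3\le\cdots\le\beta_{n-1}\le a.
\end{equation}
Put $V_c(\ba)=L_c\otimes S_{a_1}\otimes\cdots\otimes S_{a_t}$ and
\begin{equation}\label{p}
p(\nu;\ba)=\sum_{c\ \nu\text{-admissible}}\dim V_c(\ba)_\nu.
\end{equation}

\begin{lemma}\label{lower}
We have $\dim\cK(\nu;\ba)\ge p(\nu;\ba)$.
\end{lemma}
\begin{proof}
It suffices to bound the rank of the matrix (\ref{dimq}) from below. The function $d$ is invariant under all sign changes. So in terms of the $[u]_c$, this matrix splits into blocks indexed by the admissible $c$. Up to a nonzero factor, the block of $c$ is
$$\langle u,u'\rangle=\sum_g\ \prod_k\sigma_k^{n_k(g\eta)}\,q^{2d(\eta',g\eta)}.$$
Here $\eta,\eta'$ have positive coordinates and words $u,u'$, and $g$ runs over all color-preserving signed permutations of the moving coordinates.

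Extend (\ref{ek}) to words with blocks by letting $\rho_j$ contribute $a_j$ to $B_{n-1}$. Define $\pi(u'\rho_tu'')=q^{a_th}u'u''$, where $h$ is the number of letters $f_{n-1}$ in $u'$. We claim that
\begin{equation}\label{adj}
\langle u,f_ku'\rangle=\langle e_ku,u'\rangle,\qquad\langle u,\rho_tu'\rangle=\langle\pi u,u'\rangle,
\end{equation}
where $k<n$ if $t>0$.

Indeed, the largest coordinate of the second point occupies the place of some letter $f_k$ of $u$ in $g\eta$. Count the separating hyperplanes that involve this coordinate. If it is positive in $g\eta$, it passes each letter to its left once. If it is negative, it also passes each letter to its right twice, and it passes the origin, which is a mirror for odd $k$. This gives the two terms of (\ref{ek}). For the second identity, each coordinate of color $n-1$ to the left of $\rho_t$ crosses $a_t$ walls of that block.

Use the coproduct $f_k\mapsto f_k\otimes K_k+1\otimes f_k$, $E_k\mapsto E_k\otimes1+K_k^{-1}\otimes E_k$. Evaluate words on $v$ from right to left, letting $\rho_j$ tensor with the highest-weight vector of $S_{a_j}$. This maps the span of the words onto $V_c(\ba)$. It intertwines the operators $e_k$, and it turns $\pi$ into the projection to the highest-weight line of $S_{a_t}$.

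We show by induction on the length that an element of the radical of $\langle\ ,\ \rangle$ evaluates to zero. For the empty word the radical is zero. Otherwise, by (\ref{adj}) and induction, the image is a singular vector, and it is killed by $\pi$ if $t>0$. If $t=0$, it vanishes because $L_c$ is irreducible. If $t>0$, its component of maximal $S_{a_t}$-weight is singular in $S_{a_t}$, so it vanishes again. Thus the block of $c$ has rank at least $\dim V_c(\ba)_\nu$.
\end{proof}

\subsection{Counting the Irreducible Modules}

It remains to exclude irreducible modules that the words do not detect separately. We remove the blocks and the colors one at a time.

\begin{lemma}\label{block}
Let $t>0$ and $\ba'=(a_1,\dots,a_{t-1})$. Suppose that, for all $\nu'$ with $\nu'_n=\nu_n$ and all data, the objects span $\cK(\nu';\ba')$ and this space has dimension $p(\nu';\ba')$. Then the objects span $\cK(\nu;\ba)$, and its dimension is $p(\nu;\ba)$.
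\end{lemma}
\begin{proof}
Call a moving coordinate {\it outer} if its letter is to the left of $\rho_t$. The {\it size} of an object is the number of its outer coordinates. We choose representatives in which outer coordinates have absolute values in $(2t,2t+\frac12)$, and the other moving coordinates have absolute values less than $2t-1$.

Let $\eta,\eta'$ have the same size. Suppose that $g\eta$ and $\eta'$ do not have the same outer coordinates with the same signs. Then a generic point near the middle of $[g\eta,\eta']$ is an object of smaller size. By Lemma \ref{basis}, we may assume that
\begin{equation}\label{fact}
\text{such a basis element $b_g$ factors through an object of smaller size.}
\end{equation}

Call an object {\it standard} if its outer word is one of the monomials in (\ref{std}), with $a=a_t$. Its {\it type} consists of $\beta$, together with the product of the signs in each even color $k$ such that $\nu_k=\beta_k>0$. Acting by $G$, we arrange that all standard objects of one type have identical outer coordinates.

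Let $L$ be irreducible, and let $j$ be the least size of an object on which $L$ is nonzero. By Lemma \ref{words}(i),(ii), modulo objects of smaller size, the outer words obey the defining relations of $S_{a_t}$. Hence $L$ is nonzero on a standard object of size $j$. By irreducibility and (\ref{fact}), it vanishes on standard objects of size $j$ of every other type.

The restriction of $L$ to the standard objects of this type is irreducible, and it determines $L$. By (\ref{fact}), it remains irreducible for the datum restricted to $G_1\times G_2$. Here $G_1$ is the group of the non-outer moving coordinates, and $G_2\cong\prod_k\mathfrak S_{\beta_k}$ permutes the outer ones, keeping their signs. We use that for $g\in G_1\times G_2$ all separating mirrors belong to this subgroup, so that $b_g$ is supported on it.

The chambers of these objects are $G_2$-stable, so Lemma \ref{split} lets us drop $G_2$. Take the base point among these objects. No wall involving an outer coordinate or the last block separates their $G_1$-translates. Their algebra for $G_1$ is therefore a polynomial ring over the algebra of $\cC(\nu-\beta;\ba')$, for some datum.

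We have obtained an injection from irreducible modules to pairs consisting of a type and an irreducible $\cC(\nu-\beta;\ba')$-module. On standard objects, the characters form a matrix that is block triangular with respect to size. Its diagonal blocks have independent rows by hypothesis. So the objects span $\cK(\nu;\ba)$, and
$$\dim\cK(\nu;\ba)\le\sum_{\text{types}}p(\nu-\beta;\ba').$$
By (\ref{ch}), $\dim V_c(\ba')_{\nu-\beta}$ does not depend on $\sigma_k$ when $\nu_k=\beta_k$. The signs in a type thus account exactly for the additional $\nu$-admissible sequences, and the right side is $p(\nu;\ba)$. Lemma \ref{lower} gives equality.
\end{proof}

\begin{lemma}\label{inner}
Every irreducible $\cC(\nu;\ba)$-module is nonzero on an object whose word ends in $f_n^{\nu_n}$.
\end{lemma}
\begin{proof}
We may assume $n\ge3$. Take $c$ with all $\sigma_k=1$, so that each $[u]_c$ is a sum of classes of objects. Let $U^-$ be generated by $f_2,\dots,f_{n-1}$. By Lemmas \ref{words} and \ref{char}, it suffices to show that $L_c=\sum_hU^-f_n^hv$. We prove that $f_nU^-f_n^hv\subset U^-f_n^{h+1}v$.

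The Serre relations give $f_nU^-\subset\sum_{j\le n}U^-f_nf_{n-1}\cdots f_j$. The term $j=n$ causes no difficulty. For $j<n$,
$$f_nf_{n-1}\cdots f_jf_n^hv=(f_nf_{n-1}f_n^h)f_{n-2}\cdots f_jv,$$
and the bracket is a combination of $f_{n-1}f_n^{h+1}$ and $f_n^{h+1}f_{n-1}$. The first contributes an element of $U^-f_n^{h+1}v$.

For the second, (\ref{sing}) shows that $f_{i+1}f_iv$ is proportional to $f_if_{i+1}v$ for every $i$. Using this successively for $i=j,\dots,n-2$, we see that $f_n^{h+1}f_{n-1}\cdots f_jv$ is proportional to $f_j\cdots f_{n-2}f_n^{h+1}f_{n-1}v$. By (\ref{ch}), the weight space of $f_n^{h+1}f_{n-1}v$ is one-dimensional. It is spanned by $f_{n-1}f_n^{h+1}v$, which is nonzero because all coefficients in (\ref{ek}) are positive for this $c$.
\end{proof}

\begin{theorem}\label{count}
For all $n,\nu,\ba$ and every datum, the objects span $\cK(\nu;\ba)$, and $\cC(\nu;\ba)$ has exactly $p(\nu;\ba)$ irreducible graded modules up to shift.
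\end{theorem}
\begin{proof}
By Lemma \ref{block} it suffices to treat $t=0$. If the objects span, then Lemmas \ref{words} and \ref{char} give $\dim\cK(\nu;\emptyset)\le p(\nu;\emptyset)$, and Lemma \ref{lower} gives equality. We prove that they span by induction on $n$. The case $n=1$ is trivial, and the case $\nu_n=0$ is the statement for $n-1$.

Let $\nu_n=a>0$, and put $\nu'=(\nu_2,\dots,\nu_{n-1},0)$. Restrict the datum to the group $G_1$ of the colors less than $n$, and regard the coordinates of color $n$ as one frozen block. This gives a subcategory $\cC(\nu';(a))$ of $\cC(\nu;\emptyset)$, which is not full. Induction defines a map
$$\cK(\nu';(a))\longrightarrow\cK(\nu;\emptyset)$$
sending classes of objects to classes of objects. By Lemma \ref{block} and the induction hypothesis, the source is spanned by objects.

By Lemma \ref{inner}, each indecomposable projective of the target is a summand of an object whose word ends in $f_n^a$. The chambers of such objects are stable under the group $G_2$ of color $n$, and they contain objects of $\cC(\nu';(a))$. By the last assertion of Lemma \ref{split}, the map is surjective. Hence the target is spanned by objects.
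\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may take $\lambda$ dominant. For an odd positive integer $M$, the weights $\lambda$ and $M\lambda$ have the same stabilizer, and they differ by an element of $\Z^{m_n}$. So translation is an equivalence between the categories of modules with these two generalized central characters \cite[Theorem 4.1]{BG}.

Tensoring with a finite-dimensional $SO(n)$-module preserves local finiteness for the center of each $U(\oo(k))$, and it shifts row $k$ by integer vectors \cite[Theorem 5.1]{K2}. Hence the equivalence preserves integral Gelfand--Tsetlin modules in both directions. We may therefore assume that distinct elements of $\{0,|\lambda_1|,\dots,|\lambda_{m_n}|\}$ differ by more than $N+1$.

Let $\chi_0$ be an integral point with top row $\lambda$. The modules to be counted are those supported on the orbit of $\chi_0$ under $\Lambda\rtimes W$. We apply Theorem \ref{loc}(ii). The irreducible discrete modules over the completed category are the irreducible modules of a finite-dimensional graded algebra. So they correspond to the irreducible graded modules up to shift.

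Use the coordinates of $\chi_0-\eta$. The walls through $\chi_0$ become all the hyperplanes $x_a=\pm x_b$ with $a,b$ adjacent. The objects become the integral points with top row $\lambda$. After changing the sign of one top coordinate if necessary, we may assume that all $\lambda_i\ge0$.

Let $a_0$ be the number of zero entries of $\lambda$, and let $a_1,\dots,a_t$ be the multiplicities of its positive entries, taken in increasing order of the entries. The stabilizer of $\chi_0$ is the product of $W_2\times\cdots\times W_{n-1}$, the Weyl group of type $B_{a_0}$ or $D_{a_0}$ on the zero entries, and the symmetric groups $\mathfrak S_{a_j}$. By Lemma \ref{split} we may drop the symmetric groups.

Put $\nu=(m_2,\dots,m_{n-1},a_0)$. Since the gaps are large, the chambers containing our objects are exactly those of the objects of $\cC(\nu;\ba)$ whose words end in $f_n^{a_0}$. By Lemma \ref{inner} and Theorem \ref{count}, the number of irreducible modules is $p(\nu;\ba)$.

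Finally, associate with the arc $(i,j)$ the monomial $y_{i+1}\cdots y_j$. Admissibility of $c$ is condition (a). By (\ref{ch}), $L_c$ counts multisets of arcs joining opposite signs, and we give the label $0$ to those ending at $n$. By (\ref{std}), $S_{a_j}$ counts multisets of $a_j$ arbitrary arcs $(i,n)$, where $\beta_k$ is the number of them with $i<k$. We label these by the $j$th positive value among the entries of $\lambda$. The requirement that the content be $\nu$ is then (b) and (c). Thus $p(\nu;\ba)$ is the number of $\lambda$-diagrams.
\end{proof}

We close with examples. For $n=3$ and $\lambda\ne0$ there are three diagrams. The single arc $(1,3)$ allows two sign sequences, and the pair $(1,2),(2,3)$ allows one. The modules are the finite-dimensional one, an irreducible highest-weight Verma module, and an irreducible lowest-weight Verma module. For $\lambda=0$ there are two diagrams.

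For $n=4$ the central characters $(2,1)$, $(1,0)$, $(1,1)$, $(0,0)$ give $8,\ 8,\ 5,\ 3$ modules. For $n=5$ the same four vectors give $35,\ 23,\ 21,\ 10$.

\begin{remark}
The values for $n=5$ admit a check that is independent of our proof. The irreducible modules with a singular central character correspond to those with a regular one that survive translation to the given walls. Only the finite-dimensional module is killed by translation to each of the two walls. Inclusion--exclusion therefore requires $35-23-21+10=1$, which holds.
\end{remark}

\begin{thebibliography}{BDFRT}

\bibitem[AP]{AP} A. Appel and T. Prze\'zdziecki, Generalized Schur--Weyl dualities for quantum affine symmetric pairs and orientifold KLR algebras, {\it Adv. Math.} {\bf 435} (2023).

\bibitem[BR]{BR} A. O. Barut and R. R\c aczka, {\it Theory of Group Representations and Applications}, 2nd ed., World Scientific, 1986.

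\bibitem[BG]{BG} J. Bernstein and S. Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, {\it Compositio Math.} {\bf 41} (1980), 245--285.

\bibitem[BDFRT]{BDFRT} A. Braverman, G. Dhillon, M. Finkelberg, S. Raskin and R. Travkin, Coulomb branches of noncotangent type, arXiv:2201.09475.

\bibitem[CE]{CE} M. Colarusso and S. Evens, The complex orthogonal Gelfand--Zeitlin system, arXiv preprint, 2018.

\bibitem[Di]{Di} J. Disch, Generic Gelfand--Tsetlin modules of quantized and classical orthogonal algebras, {\it J. Algebra} {\bf 620} (2023).

\bibitem[D]{D} J. Dixmier, {\it Enveloping Algebras}, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem[DFO]{DFO} Yu. Drozd, V. Futorny and S. Ovsienko, Harish-Chandra subalgebras and Gelfand--Zetlin modules, in {\it Finite-Dimensional Algebras and Related Topics}, Kluwer, 1994, 79--93.

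\bibitem[EK]{EK} N. Enomoto and M. Kashiwara, Symmetric crystals and affine Hecke algebras of type B, {\it Proc. Japan Acad. Ser. A} {\bf 82} (2006), 131--136.

\bibitem[FGR]{FGR} V. Futorny, D. Grantcharov and L. E. Ramirez, Singular Gelfand--Tsetlin modules of $\mathfrak{gl}(n)$, {\it Adv. Math.} {\bf 290} (2016), 453--482.

\bibitem[FO]{FO} V. Futorny and S. Ovsienko, Fibers of characters in Gelfand--Tsetlin categories, {\it Trans. Amer. Math. Soc.} {\bf 366} (2014), 4173--4208.

\bibitem[GW]{GW} D. Gaiotto and E. Witten, S-duality of boundary conditions in $\mathcal N=4$ super Yang--Mills theory, {\it Adv. Theor. Math. Phys.} {\bf 13} (2009), 721--896.

\bibitem[GT]{GT} I. M. Gelfand and M. L. Tsetlin, Finite-dimensional representations of groups of orthogonal matrices, {\it Dokl. Akad. Nauk SSSR} {\bf 71} (1950), 1017--1020.

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, Residue construction of Hecke algebras, {\it Adv. Math.} {\bf 128} (1997), 1--19.

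\bibitem[J]{J} A. Joseph, {\it Quantum Groups and Their Primitive Ideals}, Springer, 1995.

\bibitem[KTWWY]{KTWWY} J. Kamnitzer, P. Tingley, B. Webster, A. Weekes and O. Yacobi, On category $\mathcal O$ for affine Grassmannian slices and categorified tensor products, {\it Proc. London Math. Soc.} {\bf 119} (2019), 1179--1233.

\bibitem[KL]{KL} M. Khovanov and A. Lauda, A diagrammatic approach to categorification of quantum groups I, {\it Represent. Theory} {\bf 13} (2009), 309--347.

\bibitem[K1]{K1} B. Kostant, Lie group representations on polynomial rings, {\it Amer. J. Math.} {\bf 85} (1963), 327--404.

\bibitem[K2]{K2} B. Kostant, On the tensor product of a finite and an infinite dimensional representation, {\it J. Funct. Anal.} {\bf 20} (1975), 257--285.

\bibitem[Ma]{Ma} V. Mazorchuk, On Gelfand--Zetlin modules over orthogonal Lie algebras, {\it Algebra Colloq.} {\bf 8} (2001), 345--360.

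\bibitem[O]{O} S. Ovsienko, Strongly nilpotent matrices and Gelfand--Zetlin modules, {\it Linear Algebra Appl.} {\bf 365} (2003), 349--367.

\bibitem[P]{P} A. Premet, Modular Lie algebras and the Gelfand--Kirillov conjecture, {\it Invent. Math.} {\bf 181} (2010), 395--420.

\bibitem[R]{R} R. Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.

\bibitem[SW]{SW} T. Silverthorne and B. Webster, Gelfand--Tsetlin modules: canonicity and calculations, {\it Algebr. Represent. Theory} {\bf 27} (2024).

\bibitem[W1]{W1} B. Webster, Knot invariants and higher representation theory, {\it Mem. Amer. Math. Soc.} {\bf 250} (2017), no. 1191.

\bibitem[W2]{W2} B. Webster, Gelfand--Tsetlin modules in the Coulomb context, arXiv:1904.05415.

\bibitem[ZX]{ZX} Z. Zhou and X. Xu, Full conformal oscillator representations of orthogonal Lie algebras and combinatorial identities, arXiv preprint, December 2022.

\end{thebibliography}
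\end{document}
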